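\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\fM}{\mathfrak{M}}
\newcommand*{\fMe}{\fM_1}
\newcommand*{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark*}{Remark}

\title{Frostman's maximum principle, complete positivity\\ and Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equality of transfinite diameter, Chebyshev constant and energy on a locally compact space is governed by Frostman's maximum principle. We study the structure of the kernels that obey it. Every such kernel is shown to be completely positive, that is, the second moment of a positive random measure. This strengthens Ninomiya's theorem on positive definiteness, and it makes the transfinite diameter multiplicative against an arbitrary second kernel. Every such kernel is also a limit of Green functions of stopped Markov chains, and under mild hypotheses this characterises the principle. An integrable convolution kernel on $\RR^d$ with the maximum principle has, up to a logarithmic factor, the energy of the Green function of a symmetric L\'evy process. An example shows that a bounded factor is impossible in general, while for radial kernels and $d\ge3$ an absolute constant suffices.

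\smallskip\noindent
\emph{2020 Math.\ Subj.\ Class.:} 31C15; 15B48, 60J45.
\end{abstract}

\section{Introduction}\label{sec:intro}

Linear potential theory in the sense of Choquet \cite{choquet1} and Fuglede \cite{fuglede} starts from an almost arbitrary kernel, and recovers the classical theorems by imposing suitable principles. Farkas and Nagy \cite{FN} identified the principle behind the equality of transfinite diameter, Chebyshev constant and Wiener energy. The three agree on all compact sets if the kernel satisfies Frostman's maximum principle, and for continuous kernels only then. One is thus led to ask what these kernels are.

For the stronger complete maximum principle the answer is classical. By the theories of Hunt \cite{hunt} and Beurling, Deny \cite{BD}, one obtains essentially the Green functions of Markov processes. Frostman's principle admits more kernels. For instance, $(1-|x-y|)_+$ on $\RR$ satisfies it without being a Green function. Large families of examples are due to Choquet \cite{choquet2} and Carleson \cite[Ch.~III]{carleson}, the latter consisting of convex increasing functions of the Newtonian kernel.

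We know of three structural results. Ninomiya \cite{ninomiya} proved that the principle implies positive definiteness. Beurling and Deny related it, for convolution kernels, to quotients of negative definite functions, see Kahane \cite{kahane} and Hirsch \cite{hirsch}. For matrices, a strict form of the principle occurs in linear complementarity theory, where Pang, Chandrasekaran \cite{PC} and Morris, Lawrence \cite{ML} identified it with the class of hidden Minkowski matrices.

\medskip
Our first result holds for all positive symmetric kernels on all locally compact spaces. If $k$ satisfies the maximum principle and $\mu$ has finite energy, then
\[
k(x,y)\dd\mu(x)\dd\mu(y)=\int \dd\lambda(x)\dd\lambda(y)\;\dd P(\lambda)
\]
is a mixture of squares of \emph{positive} measures (Theorem \ref{thm:cp}). Positive definiteness corresponds to allowing signed $\lambda$. As a consequence the transfinite diameter obeys the product formula
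\[
D_{k\otimes h}(K\times L)=D_k(K)\,D_h(L)
\]
for every second kernel $h$ (Theorem \ref{thm:prod}). Positive definiteness of $k$ does not suffice for this. The proof rests on a discretisation that preserves the maximum principle exactly. The same discretisation shows that $k$ is a limit of Green functions of stopped Markov chains (Theorem \ref{thm:markov}).

Our second main result says that, for convolution kernels, the stopping has almost no effect on energies. Let $k(x,y)=\kappa(x-y)$ satisfy the maximum principle, with $0\ne\kappa\in L^1(\RR^d)$. We find a symmetric L\'evy process, with exponent $\Psi$, such that
\[
\frac14\,\sup_{t>0}\frac1t\int_{\{\Psi\le t\}}|\widehat\mu|^2\dd\xi
\ \le\ (2\pi)^d\iint k\dd\mu\dd\mu\ \le\ 16\int\frac{|\widehat\mu|^2}{\Psi}\dd\xi
\]
for all positive $\mu$ (Theorem \ref{thm:levy}). The last integral is the Green energy of the process, and the first expression is its weak-type version. The gap is at most logarithmic (Corollary \ref{cor:log}), and it cannot be closed by any choice of $\Psi$ (Example \ref{ex:plane}). For radial kernels and $d\ge3$ there is no gap (Theorem \ref{thm:radial}). In that case Carleson's family contains all integrable examples up to equivalence.

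\medskip
We now fix the notation. Throughout, $X$ is a locally compact Hausdorff space, and a \emph{kernel} is a symmetric, lower semicontinuous (l.s.c.) function $k:X\times X\to[0,+\infty]$. We put $0\cdot\infty=0$. Unless stated otherwise, measures are positive Radon measures of compact support. The probability measures with support in $H$ form the set $\fMe(H)$. Let
\[
U^\mu(x):=\int k(x,y)\dd\mu(y),\qquad W(\mu,\nu):=\int U^\mu\dd\nu,\qquad W(\mu):=W(\mu,\mu),
\]
and $V(\mu):=\sup_{\supp\mu}U^\mu$. The \emph{Wiener energy}, \emph{transfinite diameter} and \emph{Chebyshev constant} of $H\subset X$ are
\begin{gather*}
w(H):=\inf_{\mu\in\fMe(H)}W(\mu),\qquad
D(H):=\lim_{n\to\infty}\inf_{x_1,\dots,x_n\in H}\frac1{n(n-1)}\sum_{i\ne j}k(x_i,x_j),\\
M(H):=\lim_{n\to\infty}\sup_{x_1,\dots,x_n\in H}\ \inf_{x\in H}\frac1n\sum_jk(x,x_j).
\end{gather*}
A subscript indicates the kernel when there are several.

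\begin{definition}
The kernel satisfies the \emph{maximum principle} if $U^\mu\le V(\mu)$ on $X$ for every measure $\mu\neq0$.
\end{definition}

From \cite{FN} we use the following. For every kernel and compact $K$ one has $D(K)=w(K)$, a result going back to Choquet \cite{choquet1}. The maximum principle implies $M(K)=D(K)$ for all compact $K$, and the converse holds for finite continuous kernels.

Two simple observations will be needed. First, $\{U^\mu>c\}$ is open, so the maximum principle gives
\begin{equation}\label{eq:ae}
U^\mu\le c\quad\mu\text{-a.e.}\quad\Longrightarrow\quad U^\mu\le c\quad\text{on }X\qquad(c\ge0).
\end{equation}
Second, if $k$ satisfies the principle, so does $k':=(k-c)_+$ for $c\ge0$. Indeed, given $\mu$ and $x$, let $\nu$ be the restriction of $\mu$ to $\{k(x,\cdot)>c\}$. If $\nu=0$, then $U^\mu_{k'}(x)=0$. Otherwise
\[
U^\mu_{k'}(x)=U_k^\nu(x)-c\|\nu\|\le V_k(\nu)-c\|\nu\|\le V_{k'}(\mu).
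\]

\section{Maximum principle and finite sets}\label{sec:finite}

Restricting a singular kernel to a finite set loses all information, and averaging it over the cells of a partition need not preserve the maximum principle. We show that averaging does preserve it once a small diagonal term is added. The key is that this term makes the principle strict, with a margin independent of the partition.

\begin{lemma}\label{lem:strict}
Let $k$ satisfy the maximum principle, let $m$ be a measure, and let $\eps,C>0$. Suppose that $f\ge0$ is a bounded Borel function with $U^{fm}+\eps f\le1$ $m$-a.e.\ on $\{f>0\}$. Then
\[
U^{fm}(x)\le1-\tfrac12e^{-2C/\eps}\qquad\text{whenever }U^m(x)\le C.
\]
\end{lemma}

\begin{proof}
For $0<t\le1/\eps$ put $\nu_t:=f\one_{\{f\ge t\}}m$. Its potential is at most $1-\eps t$ $\nu_t$-a.e., hence everywhere by \eqref{eq:ae}. Therefore
\[
U^{fm}(x)\le1-\eps t+F(t),\qquad F(t):=\int_{\{f<t\}}k(x,y)f(y)\dd m(y).
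\]
By Tonelli's theorem $\int_0^\infty F(t)t^{-2}\dd t\le U^m(x)\le C$. So the inequality $F(t)>\eps t/2$ cannot hold on the whole interval $e^{-2C/\eps}\le\eps t\le1$. A value of $t$ for which it fails gives the assertion.
\end{proof}

A symmetric matrix $B$ with nonnegative entries is a kernel on a finite set. Given disjoint Borel sets $A_1,\dots,A_n\subset X$, we call $\sum_{i,j}B_{ij}\one_{A_i\times A_j}$ a \emph{step function with matrix $B$}.

\begin{proposition}\label{prop:disc}
Let $k$ satisfy the maximum principle, let $\mu\in\fMe(X)$ have finite energy, and let $\eps>0$. There is a step function $k_\eps$ with
\[
\iint|k-k_\eps|\dd\mu\dd\mu\le3\eps
\]
whose matrix $B$ has the following property for some $\theta<1$:
\begin{equation}\label{eq:strict}
(Ba)_i\le\theta\max_{j:\,a_j>0}(Ba)_j\qquad\text{if }a\ge0,\ a\ne0,\ a_i=0.
\end{equation}
In particular, $B$ satisfies the maximum principle.
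\end{proposition}

\begin{proof}
Choose continuous functions $0\le h_n\le k$ on $(\supp\mu)^2$ such that $\iint(k-h_n)\dd\mu\dd\mu\to0$. Along a subsequence $\|k(x,\cdot)-h_n(x,\cdot)\|_{L^1(\mu)}\to0$ for $\mu$-a.e.\ $x$. By Egorov's theorem the convergence is uniform on compact sets of measure arbitrarily close to $1$. We may thus fix a compact $K\subset\supp\mu$ of positive measure such that
\begin{itemize}
\item the map $x\mapsto k(x,\cdot)$ is continuous from $K$ to $L^1(\mu)$;
\item the integral of $k$ outside $K\times K$ is at most $\eps$.
\end{itemize}
Let $m:=\mu|_K$, take $C>0$ with $U^m\le C$ on $K$, and put $\gamma:=\frac12e^{-2C/\eps}$.

Divide $K$ into finitely many Borel sets $A_i$ so that
\begin{equation}\label{eq:osc}
\|k(x,\cdot)-k(x',\cdot)\|_{L^1(m)}\le\eps\gamma\qquad(x,x'\in A_i),
\end{equation}
and discard those of measure zero. Define
\[
B_{ij}:=\frac1{m(A_i)m(A_j)}\iint_{A_i\times A_j}k\dd m\dd m+\frac{\eps\,\delta_{ij}}{m(A_i)}.
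\]
By \eqref{eq:osc} and symmetry, averaging in each of the two variables changes $k$ by at most $\eps\gamma$ in $L^1(m\otimes m)$. The diagonal term has integral $\eps m(K)$. The total error is thus at most $\eps+2\eps\gamma+\eps\le3\eps$.

To prove \eqref{eq:strict}, normalise $a$ so that the maximum equals $1$. Let $f:=a_j/m(A_j)$ on $A_j$, and $f:=0$ elsewhere. Then $(Ba)_j$ is the mean of $U^{fm}+\eps f$ over $A_j$. In particular $f\le1/\eps$, so by \eqref{eq:osc} the oscillation of $U^{fm}$ on each $A_j$ is at most $\gamma$. It follows that $U^{fm}+\eps f\le1+\gamma$ on $\{f>0\}$. Lemma \ref{lem:strict}, applied to $f/(1+\gamma)$, gives $U^{fm}\le1-\gamma^2$ on $K$. Averaging over $A_i$ yields \eqref{eq:strict} with $\theta=1-\gamma^2$.
\end{proof}

\section{Complete positivity and transfinite diameter}\label{sec:cp}

A matrix is \emph{completely positive} if it is a finite sum of matrices $vv^T$ with $v\ge0$. These matrices form a closed convex cone. It contains every symmetric, nonnegative, diagonally dominant matrix $B$, because such a $B$ is the sum of a nonnegative diagonal matrix and the matrices $B_{ij}(e_i+e_j)(e_i+e_j)^T$, $i<j$. See \cite{BS} for this theory. The properties of zeros of copositive forms that we derive in the next proof are standard there.

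\begin{proposition}\label{prop:matrix}
A symmetric nonnegative matrix $B$ satisfying the maximum principle is completely positive.
\end{proposition}

\begin{proof}
Adding a constant to all entries preserves the principle. As the cone is closed, we may assume that all entries are positive. Suppose that $B$ is not completely positive. Since $B+tI$ is completely positive for large $t$, there is a smallest such $t$, and $t>0$. The matrix $A:=B+tI$ lies on the boundary of the cone. A supporting hyperplane gives a symmetric matrix $C\ne0$ with
\[
v^TCv\ge0\quad\text{for all }v\ge0,\qquad \operatorname{tr}(AC)=0.
\]

Write $A=\sum_{v\in\mathcal V}vv^T$ with a finite family $\mathcal V$ of nonnegative vectors. Each $v\in\mathcal V$ has $v^TCv=0$, so it minimises the form on the orthant. Hence $Cv\ge0$, with equality on $\supp v$. Summing over $v$ we obtain
\begin{equation}\label{eq:AC}
(AC)_{ji}\ge0,\qquad(AC)_{ii}=0\qquad\text{for all }i,j.
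\end{equation}
Moreover, let $z$ be any real vector vanishing off $\supp v$. For small $s$ we have $0\le(v+sz)^TC(v+sz)=s^2z^TCz$. So $C$ is positive semidefinite on $\supp v$. Since $A_{ij}>0$, every pair $i,j$ lies in one of these supports, and therefore
\[
|C_{ij}|\le b_ib_j,\qquad\text{where }b_i:=\sqrt{C_{ii}}.
\]
In particular $b\ne0$.

Choose $i\in\supp b$ maximising $(Ab)_i$ over $\supp b$, and put
\[
a_j:=b_j-C_{ji}/b_i.
\]
Then $a\ge0$, $a_i=0$ and $\supp a\subset\supp b$. By \eqref{eq:AC} we have $Aa\le Ab$, with equality in the $i$th coordinate. As $(Ab)_i>0$, this shows $a\ne0$. For every $j\in\supp a$ we now get
\[
(Ba)_i=(Aa)_i=(Ab)_i\ge(Ab)_j\ge(Aa)_j=(Ba)_j+ta_j>(Ba)_j.
\]
This contradicts the maximum principle.
\end{proof}

\begin{theorem}\label{thm:cp}
Let $k$ satisfy the maximum principle, and let $\mu$ have finite energy and support $K$. There is a positive Radon measure $P$ of total mass $W(\mu)$ on the weak$^*$ compact set $\fMe(K)$ such that
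\begin{equation}\label{eq:cp}
\iint h\,k\dd\mu\dd\mu=\int_{\fMe(K)}\Bigl(\iint h\dd\lambda\dd\lambda\Bigr)\dd P(\lambda)
\end{equation}
for every $h$ on $K\times K$ that is continuous, or nonnegative and l.s.c.
\end{theorem}

\begin{proof}
We may assume $\|\mu\|=1$. By Proposition \ref{prop:matrix}, the matrix of the step function $k_\eps$ from Proposition \ref{prop:disc} equals $\sum_vvv^T$ with $v\ge0$, $v\neq0$. Put $\lambda_v:=\sum_iv_i\,\mu|_{A_i}$. Then $k_\eps\,\mu\otimes\mu=\sum_v\lambda_v\otimes\lambda_v$. Thus \eqref{eq:cp} holds for $k_\eps$ and the measure $P_\eps$ that places the mass $\|\lambda_v\|^2$ at each $\lambda_v/\|\lambda_v\|$.

The mass of $P_\eps$ differs from $W(\mu)$ by at most $3\eps$. Let $P$ be a weak$^*$ cluster point of $P_\eps$ as $\eps\to0$. For continuous $h$ the function $\lambda\mapsto\iint h\dd\lambda\dd\lambda$ is continuous, so \eqref{eq:cp} passes to the limit. A nonnegative l.s.c.\ function is the supremum of the upward directed family of its continuous minorants, and Radon integrals commute with such suprema.
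\end{proof}

We record Ninomiya's theorem in the form needed below.

\begin{corollary}[Ninomiya \cite{ninomiya}]\label{cor:pd}
If $k$ satisfies the maximum principle, then $2W(\mu,\nu)\le W(\mu)+W(\nu)$ for all measures $\mu,\nu$.
\end{corollary}

\begin{proof}
Assume that the right hand side is finite, and let $\mu_n$ be the restriction of $\mu$ to $\{U^\mu\le n\}$. By \eqref{eq:ae} its potential is bounded, so $\mu_n+\nu$ has finite energy. The step functions approximating $k$ with respect to this measure are positive semidefinite. Hence $2W(\mu_n,\nu)\le W(\mu_n)+W(\nu)$. Let $n\to\infty$.
\end{proof}

For kernels $k$ on $X$ and $h$ on $Y$, let $k\otimes h$ be the kernel $k(x,x')h(y,y')$ on $X\times Y$.

\begin{theorem}\label{thm:prod}
Let $k$ satisfy the maximum principle.
\begin{enumerate}
\item[(a)] For every kernel $h$ on $X$ and every $H\subset X$ we have
\[
w_{kh}(H)\ge w_k(H)\,w_h(H).
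\]
\item[(b)] Let $h$ be any kernel on a locally compact space $Y$. If $K\subset X$ and $L\subset Y$ are compact sets of finite transfinite diameter, then
\[
D_{k\otimes h}(K\times L)=D_k(K)\,D_h(L).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $0<c<w_h(H)$, and let $\mu\in\fMe(H)$ have $W_{kh}(\mu)<\infty$. Testing with Dirac measures gives $h(x,x)>c$ on $H$. By lower semicontinuity, $\supp\mu$ is covered by finitely many open sets $G$ with $h>c$ on $G\times G$. So $\mu$ is a finite sum of measures of finite $k$-energy, and $W_k(\mu)<\infty$ by Corollary \ref{cor:pd}. Theorem \ref{thm:cp} now yields
\[
W_{kh}(\mu)=\int W_h(\lambda)\dd P(\lambda)\ge c\,W_k(\mu)\ge c\,w_k(H).
\]

(b) Since $D=w$ on compact sets, we may work with energies. Product measures give the inequality ``$\le$''. Regard $k$ and $h$ as kernels on $X\times Y$. The first still satisfies the maximum principle, since the support of a measure projects onto the support of its marginal. Their Wiener energies on $K\times L$ are $w_k(K)$ and $w_h(L)$. So (a) gives ``$\ge$''.
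\end{proof}

\section{Maximum principle and Markov chains}\label{sec:markov}

Complete positivity is only a necessary condition. We now describe the kernels with the maximum principle themselves.

\begin{definition}
Let $(\xi_t)_{t=0,1,\dots}$ be a killed Markov chain on a finite set, with substochastic transition matrix $Q$ such that $Q^n\to0$. Let $\pi>0$ be a row vector with $\pi Q\le\pi$. For each starting point $y$ let $T_y$ be a possibly randomised stopping time. If the matrix
\[
g(y,x):=\frac1{\pi(x)}\,\mathbb E_y\,\#\{0\le t<T_y:\ \xi_t=x\}
\]
is symmetric, we call it a \emph{stopped Green function}.
\end{definition}

The choice $T_y=\infty$ gives an ordinary Green function. The next lemma is a probabilistic reading of the results of \cite{PC,ML}. The passage between potentials and stopping times is an elementary instance of Rost's theorem \cite{rost}. We include the short proof.

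\begin{lemma}\label{lem:chain}
Every stopped Green function satisfies the maximum principle. Every symmetric nonnegative matrix with property \eqref{eq:strict} is a stopped Green function.
\end{lemma}

\begin{proof}
Let $g$ be a stopped Green function, and put $o_y(x):=\pi(x)g(y,x)$. The Markov property gives
\begin{equation}\label{eq:occ}
o_y\le\delta_y+o_yQ.
\end{equation}
The matrix $R(x,z):=\pi(z)Q(z,x)/\pi(x)$ is substochastic, and $R^n\to0$. By \eqref{eq:occ}, the potential $u$ of a vector $a\ge0$, $a\neq0$, satisfies $u\le Ru$ off $\supp a$. Hence $u':=(u-\max_{\supp a}u)_+$ satisfies $u'\le Ru'$ everywhere. Iteration gives $u'=0$.

Now let $B$ satisfy \eqref{eq:strict}. For each $x$ apply the minimax theorem to the matrix $(\theta B_{zy}-B_{xy})_{z,y\ne x}$. We obtain a nonnegative matrix $R$ with row sums at most $\theta$ and
\[
B_{xy}\le\sum_zR(x,z)B_{zy}\qquad(x\ne y).
\]
Let $\pi:=c\,(1,\dots,1)(I-R)^{-1}$, with $c>0$ so small that $\pi(y)B_{yy}\le1$ for all $y$. Then $\pi R\le\pi$. So $Q(z,x):=\pi(x)R(x,z)/\pi(z)$ is substochastic, $Q^n\to0$ and $\pi Q\le\pi$. The vectors $o_y(x):=\pi(x)B_{xy}$ satisfy \eqref{eq:occ}.

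Write $o_y(x)=p_y(x)(\delta_y+o_yQ)(x)$ with $0\le p_y\le1$. Start the chain at $y$. Whenever it is at a point $x$, stop it with probability $1-p_y(x)$. The expected numbers $o(x)$ of visits before stopping solve $o=p_y\cdot(\delta_y+oQ)$. This system has only one solution because $Q^n\to0$. Thus $o=o_y$.
\end{proof}

\begin{theorem}\label{thm:markov}
Consider the following properties of a kernel $k$.
\begin{enumerate}
\item[(i)] $k$ satisfies the maximum principle.
\item[(ii)] For every $\mu$ of finite energy, $k$ is a limit in $L^1(\mu\otimes\mu)$ of step functions whose matrices are stopped Green functions.
\end{enumerate}
Then (i) implies (ii). The converse holds if $k$ is locally bounded off the diagonal and every nonempty open set has finite Wiener energy.
\end{theorem}

\begin{proof}
Proposition \ref{prop:disc} and Lemma \ref{lem:chain} give the first assertion.

Assume (ii) and the additional hypotheses, and suppose that (i) fails for $\nu\in\fMe(X)$. Then $V:=V(\nu)$ is finite, and the open set $G:=\{U^\nu>V+2\delta\}$ is nonempty for some $\delta>0$. Take $\tau\in\fMe(G)$ of finite energy. Its support is disjoint from $\supp\nu$, so $\mu:=\nu+\tau$ has finite energy. Let $k_n\to k$ be as in (ii).

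The potentials $U^\nu_{k_n}$ converge to $U^\nu$ in $L^1(\nu)$. Hence the restrictions $\nu_n$ of $\nu$ to $\{U^\nu_{k_n}\le V+\delta\}$ satisfy $\|\nu-\nu_n\|\to0$. By Lemma \ref{lem:chain} we have $U^{\nu_n}_{k_n}\le V+\delta$ everywhere. Therefore
\[
V+2\delta\le\iint k\dd\nu\dd\tau=\lim_{n\to\infty}\iint k_n\dd\nu_n\dd\tau\le V+\delta,
\]
a contradiction.
\end{proof}

\section{Convolution kernels and L\'evy processes}\label{sec:levy}

In this section $X=\RR^d$ and $k(x,y)=\kappa(x-y)$ is a kernel with the maximum principle, where $0<\int\kappa<\infty$. A locally integrable $\kappa$ tending to $0$ at infinity can be replaced by $(\kappa-c)_+$ with a small $c>0$. This changes the energies of probability measures by at most $c$.

By an \emph{exponent} we mean a real, continuous, negative definite function $\Psi$. This is the characteristic exponent of a symmetric L\'evy process, killed at rate $\Psi(0)\ge0$, whose Green function has Fourier transform $1/\Psi$. We use the following facts from \cite{BF} and \cite[Ch.~6--7]{SSV}.
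\begin{itemize}
\item $\sqrt\Psi$ is even and subadditive.
\item For $s>0$, the functions $e^{-s\Psi}$ and $s/(s+\Psi)$ are Fourier transforms of symmetric subprobability measures, not necessarily of compact support.
\item $\beta\circ\Psi$ is again an exponent if $\beta$ is a \emph{complete Bernstein function}, that is,
\[
\beta(s)=a+bs+\int_{(0,\infty)}\frac{s\tau}{s+\tau}\dd\nu(\tau),\qquad a,b,\nu\ge0.
\]
\item The reciprocals of the nonzero complete Bernstein functions are the nonzero functions $a+\int_{[0,\infty)}(s+\tau)^{-1}\dd\nu(\tau)$ with $a,\nu\ge0$ that are finite for $s>0$.
\end{itemize}
We abbreviate $\dd\sigma_\mu(\xi):=(2\pi)^{-d}|\widehat\mu(\xi)|^2\dd\xi$.

A finite measure $\omega\ne0$ on $S^{d-1}\times[0,\infty)$, not necessarily of compact support, defines the operator
\[
Lf(x):=\int\frac{f(x+r\vartheta)+f(x-r\vartheta)-2f(x)}{\min(r^2,1)}\dd\omega(\vartheta,r).
\]
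At $r=0$ the integrand is the second derivative in direction $\vartheta$. We have $Le^{i\xi\cdot x}=-\psi(\xi)e^{i\xi\cdot x}$, where $\psi$ is an exponent with $\psi(0)=0$ and $\psi>0$ a.e. For $s\ge0$, call an even function $v\in L^1(\RR^d)$ \emph{$s$-subharmonic} if
\begin{equation}\label{eq:sub}
\int v\,(L-s)\varphi\ge0\qquad\text{for all }0\le\varphi\in C_c^\infty(\RR^d\setminus\{0\}).
\end{equation}

The first lemma is, in substance, the quotient representation of Beurling and Deny \cite{kahane}.

\begin{lemma}\label{lem:BD}
There is an $\omega\ne0$ for which $\kappa$ is $0$-subharmonic.
\end{lemma}

\begin{proof}
Let $\varphi\ne0$ be as in \eqref{eq:sub} and even. The potential $u:=\kappa*\varphi$ is smooth, even, and vanishes at infinity. So
\[
Tu(\vartheta,r):=\frac{2\,(u(r\vartheta)-u(0))}{\min(r^2,1)}
\]
extends continuously to the compact space $S^{d-1}\times[0,\infty]$. By the maximum principle $u(x)\ge u(0)$ for some $x\in\supp\varphi$. Thus the convex cone formed by the functions $Tu$ contains no strictly negative function. The Hahn--Banach theorem provides a probability measure $\omega'$ with $\int Tu\dd\omega'\ge0$ for all these $u$.

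At $r=\infty$ we have $Tu=-2\int\kappa\varphi\le0$, with strict inequality for some $\varphi$. Hence the restriction $\omega$ of $\omega'$ to $\{r<\infty\}$ is nonzero, and $\int\kappa\,L\varphi=Lu(0)\ge0$. This integral is unchanged when $\varphi$ is reflected, so the inequality extends to $\varphi$ that are not even.
\end{proof}

We fix this $\omega$, and with it $L$ and $\psi$. Part (a) of the next lemma is a form of Kato's inequality \cite{kato}.

\begin{lemma}\label{lem:kato}
Let $v$ be $s$-subharmonic.
\begin{enumerate}
\item[(a)] The positive part $v_+$ is $s$-subharmonic.
\item[(b)] Inequality \eqref{eq:sub} holds for every trigonometric polynomial $\varphi\ge0$ with $\varphi(0)=0$. In particular
\begin{equation}\label{eq:low}
(s+\psi(\xi))\,\widehat v(\xi)\ge s\,\widehat v(0)\qquad(\xi\in\RR^d).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta_\eps$ be a smooth even probability density supported in $\{|x|\le\eps\}$, and put $v_\eps:=v*\eta_\eps$. Then $Lv_\eps\ge sv_\eps$ on $\{|x|>\eps\}$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,0]$ and $\Phi'\le1$. By convexity,
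\[
L\Phi(v_\eps)\ge\Phi'(v_\eps)Lv_\eps\ge s\,\Phi'(v_\eps)v_\eps\ge s\,\Phi(v_\eps)\qquad\text{on }\{|x|>\eps\}.
\]
For a fixed $\varphi$ and small $\eps$ this gives $\int\Phi(v_\eps)(L-s)\varphi\ge0$. Let $\Phi(t)\uparrow t_+$ and then $\eps\to0$. The convergence takes place in $L^1$, and $L\varphi$ is bounded.

(b) Let $\chi\in C_c^\infty$ be radially decreasing and equal to $1$ near $0$. Put
\[
\varphi_n(x):=\varphi(x)\bigl(\chi(x/n)-\chi(nx)\bigr).
\]
These functions are admissible in \eqref{eq:sub}. They are bounded in $C^2$, because $\varphi$ vanishes to second order at $0$. They converge pointwise to $\varphi$, and eventually coincide with it near any given $x\ne0$. So $L\varphi_n\to L\varphi$ boundedly off the origin, and \eqref{eq:sub} passes to the limit. The choice $\varphi=1-\cos(\xi\cdot x)$ gives \eqref{eq:low}.
\end{proof}

With $v=\kappa$ and $s=0$ we see that $\widehat\kappa\ge0$. Corollary \ref{cor:pd}, applied to pairs of translates of $\mu$, gives $W(\mu*\eta_\eps)\le W(\mu)$. Lower semicontinuity gives $W(\mu)\le\liminf W(\mu*\eta_\eps)$. By Plancherel's theorem and Fatou's lemma it follows that
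\begin{equation}\label{eq:fourier}
W(\mu)=\lim_{\eps\to0}W(\mu*\eta_\eps)=\int\widehat\kappa\dd\sigma_\mu.
\end{equation}

We also need a standard fact on quasi-concave functions.

\begin{lemma}\label{lem:bern}
Let $f:(0,\infty)\to(0,\infty)$ satisfy $f(t)\le A\max(1,t/s)f(s)$ for all $s,t$. Then $f/2\le\beta\le2Af$ for some complete Bernstein function $\beta$.
\end{lemma}

\begin{proof}
Each affine function $t\mapsto A(1+t/s)f(s)$ majorises $f$. So the least concave majorant $\tilde f$ of $f$ is at most $2Af$. Being positive and concave, it has the form $\tilde f(s)=a+bs+\int\min(s,\tau)\dd\nu(\tau)$. Replacing $\min(s,\tau)$ by $s\tau/(s+\tau)$ gives $\beta$ with $\tilde f/2\le\beta\le\tilde f$.
\end{proof}

\begin{theorem}\label{thm:levy}
There is an exponent $\Psi$ such that for every measure $\mu$ on $\RR^d$
\[
\frac14\,\sup_{t>0}\frac{\sigma_\mu\{\Psi\le t\}}t\ \le\ W(\mu)\ \le\ 16\int\frac{\dd\sigma_\mu}\Psi.
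\]
\end{theorem}

\begin{proof}
For $s>0$ let $\rho_s$ be the probability measure with $\widehat\rho_s=s/(s+\psi)$, and put
\[
v_s:=\kappa-\rho_s*\kappa,\qquad m(s):=\int(v_s)_+=\tfrac12\|v_s\|_1.
\]
Here $0<m(s)\le\int\kappa$, since $\widehat v_s=\widehat\kappa\psi/(s+\psi)$ is not identically zero and $(v_s)_+\le\kappa$. The point is that the single quantity $m(s)$ controls the energy from both sides.

From $\widehat v_s\le2m(s)$, with $s=\psi(\xi)$, we get
\begin{equation}\label{eq:up}
\widehat\kappa\le4\,m(\psi)\qquad\text{a.e.}
\end{equation}
On the other hand $\rho_s*(s-L)\varphi=s\varphi$, and so $\int v_s(L-s)\varphi=\int\kappa\,L\varphi$. Thus $v_s$ is $s$-subharmonic. By Lemma \ref{lem:kato} so is $(v_s)_+$, and the Fourier transform of $(v_s)_+$ is at least $m(s)\widehat\rho_s$. As $\kappa\ge(v_s)_+$ and $\mu\ge0$, we obtain $W(\mu*\eta_\eps)\ge m(s)\int\widehat\rho_s|\widehat\eta_\eps|^2\dd\sigma_\mu$. Letting $\eps\to0$ gives
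\begin{equation}\label{eq:down}
W(\mu)\ge m(s)\int\frac s{s+\psi}\dd\sigma_\mu\qquad(s>0).
\end{equation}

Comparing Fourier transforms, we find $v_s=v_t+(t/s-1)\,\rho_s*v_t$. Hence $m(s)\le2\max(1,t/s)\,m(t)$. Lemma \ref{lem:bern}, applied to $1/m$, gives a complete Bernstein function with
\begin{equation}\label{eq:beta}
\frac1{2m}\le\beta\le\frac4m.
\end{equation}
Put $\Psi:=\beta\circ\psi$. The upper estimate follows from \eqref{eq:fourier}, \eqref{eq:up} and \eqref{eq:beta}. By \eqref{eq:down} and \eqref{eq:beta},
\[
\sigma_\mu\{\psi\le s\}\le\frac{2W(\mu)}{m(s)}\le4\beta(s)W(\mu).
\]
Up to a null set, $\{\Psi\le t\}$ is the increasing union of the sets $\{\psi\le s\}$ with $\beta(s)\le t$. This proves the lower estimate.
\end{proof}

Call a compact set $K$ \emph{non-polar} for an exponent $\Psi$ if the corresponding process hits $K$ with positive probability from a set of starting points of positive Lebesgue measure. This happens if and only if $\int(1+\Psi)^{-1}\dd\sigma_\mu<\infty$ for some $\mu\in\fMe(K)$, see \cite[Ch.~II]{bertoin}.

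\begin{corollary}\label{cor:log}
Let $\int\kappa=1$ and $\eps>0$, and let $\Psi$ be as above. There is an exponent $\Psi_\eps\le C_\eps\Psi\log^{1+\eps}(2+\Psi)$, with $C_\eps$ depending only on $\eps$, such that
\[
\int\frac{\dd\sigma_\mu}{\Psi_\eps}\le W(\mu)\le16\int\frac{\dd\sigma_\mu}\Psi\qquad\text{for all }\mu.
\]
Consequently, a compact set that is non-polar for $\Psi$ has finite transfinite diameter. A compact set of finite transfinite diameter is non-polar for $\Psi_\eps$.
\end{corollary}

\begin{proof}
We have $m\le1$, and $m(s)\to0$ as $s\to\infty$ because $\rho_s\to\delta_0$ weakly. So $\beta\ge1/2$, and $\beta$ increases strictly to $\infty$. For each integer $j\ge0$ with $2^j>\beta(0+)$ define $s_j$ by $\beta(s_j)=2^j$. Let $a_j:=c(1+j)^{-1-\eps}$, where $\sum_{j\ge0}a_j=1$, and set
\[
\frac1{\Psi_\eps}:=\sum_ja_j\,m(s_j)\frac{s_j}{s_j+\psi}.
\]
Then $\Psi_\eps$ is a complete Bernstein function of $\psi$, hence an exponent. The lower estimate for $W(\mu)$ follows from \eqref{eq:down}.

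Given $\xi$ with $\psi(\xi)>0$, take the least $j\ge0$ with $2^j\ge\Psi(\xi)$. Then $2^j\le2\Psi(\xi)$ and $\psi(\xi)\le s_j$. By \eqref{eq:beta} the $j$th term of the series is at least $a_j/(8\Psi(\xi))$. This gives the bound on $\Psi_\eps$. The last two assertions follow from $D=w$ and $\Psi\ge1/2$.
\end{proof}

\begin{theorem}\label{thm:radial}
Let $d\ge3$ and let $\kappa$ be radial. There is a complete Bernstein function $\beta$ with
\[
\frac1{2\beta(|\xi|^2)}\le\widehat\kappa(\xi)\le\frac{2^{13}}{\beta(|\xi|^2)}\qquad(\xi\ne0).
\]
Thus all energies, and the transfinite diameters and Chebyshev constants of compact sets, agree up to absolute constants with those of the Green function of a subordinate Brownian motion.
\end{theorem}

\begin{proof}
Averaging $\omega$ over rotations, we may assume that $\psi$ is radial. Apply Lemma \ref{lem:kato}(b) to $v=\kappa$, $s=0$ and $\varphi=|\sum c_je^{i\xi_j\cdot x}|^2$ with $\sum c_j=0$. It shows that $\psi\widehat\kappa$ is an exponent too.

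Let $p$ be either $\psi$ or $\psi\widehat\kappa$, regarded as a function of the radius. For $n\ge2$, every vector of length at most $nr$ is a sum of $n$ vectors of length $r$. Subadditivity of $\sqrt p$ therefore gives $p(\lambda r)\le4\max(1,\lambda^2)p(r)$ for all $\lambda,r>0$. In particular $p(r)>0$ for $r>0$, and
\begin{equation}\label{eq:doubling}
\frac1{16\max(\lambda^2,\lambda^{-2})}\le\frac{\widehat\kappa(\lambda r)}{\widehat\kappa(r)}\le16\max(\lambda^2,\lambda^{-2}).
\end{equation}
Take $\lambda=|Z|/\sqrt d$ with a standard Gaussian vector $Z$. Then
\[
\mathbb E\max(\lambda^2,\lambda^{-2})\le1+\frac d{d-2}\le4.
\]
By \eqref{eq:doubling} and Jensen's inequality, $\widehat\kappa(r)$ is within a factor $64$ of
\[
\mathbb E\,\widehat\kappa(\lambda r)=\int\kappa(x)e^{-r^2|x|^2/(2d)}\dd x,
\]
which decreases in $r$. Together with \eqref{eq:doubling} this shows that $f(s):=1/\widehat\kappa(\sqrt s)$ satisfies the hypothesis of Lemma \ref{lem:bern} with $A=64^2$. The estimates for $\widehat\kappa$ follow.

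Since $\widehat\kappa$ vanishes at infinity, $1/\beta(|\xi|^2)$ is a mixture of the functions $(\tau+|\xi|^2)^{-1}$. The corresponding Green function is thus radial, decreasing and subharmonic off the origin. So it belongs to Carleson's family \cite[Ch.~III]{carleson} and satisfies the maximum principle. The last assertion now follows from \eqref{eq:fourier} and $D=M=w$.
\end{proof}

\section{Summary of the Results. Examples}\label{sec:sum}

For continuous kernels the preceding results combine with \cite{FN} as follows.

\begin{theorem}
For a finite continuous kernel $k$ the following are equivalent.
\begin{enumerate}
\item[(i)] $M(K)=D(K)$ for all compact $K\subset X$.
\item[(ii)] $k$ satisfies the maximum principle.
\item[(iii)] $k$ is a limit of stopped Green functions in the sense of Theorem \ref{thm:markov}.
\end{enumerate}
In this case $k$ has the representation \eqref{eq:cp}, and the product formula of Theorem \ref{thm:prod} holds for every second kernel.
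\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is proved in \cite{FN}. The rest is contained in Theorems \ref{thm:cp}, \ref{thm:prod} and \ref{thm:markov}.
\end{proof}

The first example shows that Section \ref{sec:cp} needs the exact maximum principle. Positive definiteness is not enough, even together with the inequality $U^\mu\le(1+\eps)V(\mu)$.

\begin{example}
Let $X=\mathbb Z/5\mathbb Z$ and $0\le a\le3/5$. Define
\[
k(i,j):=\begin{cases}1&i=j,\\0&i-j=\pm1,\\a&i-j=\pm2,\end{cases}
\qquad
h(i,j):=\begin{cases}1&i=j,\\1&i-j=\pm1,\\0&i-j=\pm2.\end{cases}
\]
The least eigenvalue of $k$ is $1-a(1+\sqrt5)/2>0$. The uniform measure has constant potential, so $w_k(X)=(1+2a)/5$. Off the support of any measure we have $U_k^\mu\le2aV_k(\mu)$.

The pentagon has independence number $2$, so $w_h(X)=1/2$ by the theorem of Motzkin and Straus \cite{MS}. Finally $kh$ is the identity matrix, and $w_{kh}(X)=1/5$.

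For $a\le1/2$ the maximum principle holds, and at $a=1/2$ Theorem \ref{thm:prod}(a) is an equality. For every $a>1/2$ its conclusion fails. Testing on the diagonal of $X\times X$ shows that the product formula fails as well.
\end{example}

The second example shows that the two sides of Theorem \ref{thm:levy} cannot be replaced by constant multiples of one Green energy.

\begin{example}\label{ex:plane}
For $z=x+iy\in\mathbb C=\RR^2$ let
\[
\kappa(z):=\log\frac{\max(|z+1|,|z-1|)}{|z|}=\frac12\log\Bigl(1+\frac{2|x|+1}{|z|^2}\Bigr).
\]
Then $0\le\kappa\le1/|z|$, and $\kappa$ is subharmonic off the origin. It differs from $-\log|z|$ by a continuous function. The continuity principle for logarithmic potentials \cite[\S3.1]{ransford} therefore gives $\limsup_{z\to z_0}U^\mu(z)\le V(\mu)$ at every $z_0\in\supp\mu$. So $\kappa$ satisfies the maximum principle, and so do the integrable kernels
\[
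\kappa_N:=\bigl(\kappa-\tfrac1{20N}\bigr)_+,\qquad N\ge2.
\]
Suppose that an exponent $\Psi$ satisfies
\begin{equation}\label{eq:equiv}
W_{\kappa_N}(\mu)\le\int\frac{\dd\sigma_\mu}\Psi\le A\,W_{\kappa_N}(\mu)\qquad\text{for all }\mu.
\end{equation}
We claim that $A\ge c(\log N)^{1/3}$. Here and below $c,C,c_1,C_1$ are positive absolute constants. Write $\xi=(\xi_1,\xi_2)$ and $E_t:=\{\Psi\le t\}$.

\emph{The sets $E_t$ are not too large.} Since $\kappa_N\le1/|z|$, we have
\[
\int\frac{|\widehat\mu|^2}\Psi\dd\xi\le2\pi A\int\frac{|\widehat\mu|^2}{|\xi|}\dd\xi.
\]
By Fatou's lemma this extends to finite measures with unbounded support. Take $\widehat\mu=\exp(-\Psi/t-\delta|\xi|^2)$ and put $I(t):=\int|\widehat\mu|^2$. As $1/\Psi\ge t^{-1}e^{-2\Psi/t}$, the left hand side is at least $I(t/2)/t$. As $|\widehat\mu|\le1$, the integral on the right is at most $2\sqrt{\pi I(t)}$. So $q(t):=I(t)/t^2$ satisfies $q(t/2)\le CA\sqrt{q(t)}$. Since $q(t)\to0$ as $t\to\infty$, it follows that $q\le C^2A^2$ everywhere. Letting $\delta\to0$ we obtain
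\begin{equation}\label{eq:level}
|E_t|\le CA^2t^2,\qquad\text{hence}\qquad\int_{E_t}\frac{\dd\xi}\Psi\le CA^2t.
\end{equation}

\emph{The sets $E_t$ meet a fixed strip.} Let $\mu_1$ be a probability measure on the unit disc with a smooth density, positive in the interior. Let $\mu_r$ be its dilate by $r\in[1,N]$. We have $\kappa_N\ge1/(20r)$ where $|x|\ge r/2$ and $|z|\le2r$. So $W_{\kappa_N}(\mu_r)\ge c/r$, and by \eqref{eq:equiv}
\[
\int\frac{|\widehat\mu_1(r\xi)|^2}{\Psi(\xi)}\dd\xi\ge\frac cr.
\]
Put $\tau:=c_1/(A^2r)$ and $t:=C_1/r$. If $c_1$ is small, $E_\tau$ contributes at most $c/(4r)$ to this integral, by \eqref{eq:level}. If $C_1$ is large, so does the complement of $E_t$, because $\int|\widehat\mu_1(r\xi)|^2\dd\xi=C/r^2$. Therefore
\[
\int_{E_t}|\widehat\mu_1(r\xi)|^2\dd\xi\ge\frac c{A^2r^2}.
\]
Cut the plane into horizontal strips of width $1/N$. Since $|\widehat\mu_1(r\xi)|^2\le C/(1+r^2\xi_2^2)$, the suprema of this function over the strips sum to at most $CN/r$. So one strip meets $E_t$ in a set of area at least $c/(A^2rN)$. Subtract from this set one of its points. By subadditivity of $\sqrt\Psi$ the translate lies in $E_{4t}\cap S$, where $S:=\{|\xi_2|\le1/N\}$. As $r$ ranges over $[1,N]$, we find
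\[
|E_t\cap S|\ge\frac{c\,t}{A^2N}\qquad(4C_1/N\le t\le4C_1).
\]
Consequently
\[
\int_S\frac{\dd\xi}\Psi=\int_0^\infty|E_t\cap S|\,\frac{\dd t}{t^2}\ge\frac{c\log N}{A^2N}.
\]

\emph{A vertical segment has small energy.} Let $\mu$ be the uniform probability measure on a vertical segment of length $N$. Then $|\widehat\mu|\ge c$ on $S$, while
\[
W_{\kappa_N}(\mu)\le\frac1N\int_\RR\frac12\log(1+y^{-2})\dd y=\frac\pi N.
\]
Now \eqref{eq:equiv} gives $c\log N/(A^2N)\le\pi A/N$, which is the claim.
\end{example}

\begin{remark*}
Two questions remain open. We do not know the optimal power of the logarithm in Corollary \ref{cor:log}. Nor do we know whether a comparison with Green functions, as in Theorem \ref{thm:levy}, holds for kernels without translation invariance.
\end{remark*}

\end{document}
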